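# Interlacing of fractional Dirichlet eigenvalues on annuli and balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djitte and Jarohs proved that the second Dirichlet eigenfunctions of $(-\Delta)^s$ on a sufficiently thin annulus in $\mathbb R^N$ are nonradial. We prove that on every annulus and every ball, for every $s\in(0,1)$, none of the eigenvalues $\lambda_2,\dots,\lambda_{N(N+3)/2}$ has a radial eigenfunction, and we identify their eigenspaces. This follows from an interlacing theorem for the whole spectrum, whose key inequality holds for general radial Fourier multipliers. For thin annuli we find the asymptotic position of the second radial eigenvalue. We also show that every bounded radial sign-changing solution of $(-\Delta)^su=f(u)$ on an annulus or a ball has Morse index at least $N+1$.

## 1. Introduction

Throughout, $N\ge2$ and $0<s<1$. The domain $\Omega\subset\mathbb R^N$ is an annulus $\{a<|x|<b\}$ with $a>0$, or a ball $\{|x|<b\}$, in which case we put $a=0$. Let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of
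$$(-\Delta)^su=\lambda u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega .$$

Let $\lambda_{\ell,1}\le\lambda_{\ell,2}\le\cdots$ be the eigenvalues in the class of functions $P(x)g(|x|)$, where $P$ is a fixed homogeneous harmonic polynomial of degree $\ell$. The full spectrum consists of the numbers $\lambda_{\ell,n}$, each repeated $M_\ell$ times, where $M_\ell$ is the dimension of the space of such polynomials. In particular,
$$M_0=1,\qquad M_1=N,\qquad M_2=\tfrac12(N-1)(N+2).$$
Nonradiality of the second eigenfunctions amounts to the inequality $\lambda_{1,1}<\lambda_{0,2}$.

### Previously known results

* **Thin annuli.** Djitte and Jarohs [DJ] proved $\lambda_{1,1}<\lambda_{0,2}$ on $A_R=\{R<|x|<R+1\}$ for large $R$, and conjectured it for all annuli.
* **Balls.** Here the inequality was conjectured by Bañuelos and Kulczycki. After partial results, including [DKK], it was proved by Fall, Feulefack, Temgoua and Weth [FFTW] and by Benedikt, Bobkov, Dhara and Girg [BBDG].
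* **Other operators.** Kwaśnicki and Wszoła [KW] recently proved $\lambda_{1,1}\le\lambda_{0,2}$ in a ball for $\psi(-\Delta)$, where $\psi$ is a complete Bernstein function. Their inequality is strict unless $\psi$ extends meromorphically to $\mathbb C\setminus\{0\}$.
* **Morse index.** For the Laplacian, Aftalion and Pacella [AP] showed that radial sign-changing solutions of autonomous equations on balls and annuli have Morse index at least $N+1$. The fractional version [FFTW, Theorem 1.1] covers balls, with a subcriticality assumption on the nonlinearity when $s\le\frac12$.

The proof in [KW] is the bracketing $\lambda_{1,1}\le\psi(\mu^D_{1,1})=\psi(\mu^N_{0,2})\le\lambda_{0,2}$ by Dirichlet and Neumann eigenvalues of $-\Delta$. The middle identity also holds on annuli, so that method can be adapted to the conjecture of [DJ]. We therefore do not regard $\lambda_{1,1}<\lambda_{0,2}$ alone as our main contribution. Bracketing does not give the stronger inequality $\lambda_{2,1}<\lambda_{0,2}$ proved below, because $\mu^D_{2,1}>\mu^N_{0,2}$.

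### New results

**Theorem 1.** *For every annulus or ball, every $s\in(0,1)$, and all $\ell\ge0$, $n\ge1$,*
$$\lambda_{\ell,n}<\lambda_{\ell+1,n}<\lambda_{\ell+2,n}<\lambda_{\ell,n+1}.\tag{1}$$
*Consequently*
$$\lambda_1<\lambda_2=\dots=\lambda_{N+1}<\lambda_{N+2}=\dots=\lambda_{N(N+3)/2}<\lambda_{N(N+3)/2+1}.$$
*The eigenspace of $\lambda_2$ is $\{P(x)g_1(|x|):P\text{ linear}\}$. The eigenspace of $\lambda_{N+2}$ is $\{P(x)g_2(|x|):P\text{ a harmonic quadratic form}\}$. Here $g_1,g_2$ are fixed profiles. In particular, no $\lambda_k$ with $2\le k\le N(N+3)/2$ has a radial eigenfunction.*

Monotonicity in $\ell$ is known; see [FLS, Appendix C]. The new part of (1) is the last inequality. To our knowledge it is new for general $N$ and $s$ even for the ball with $\ell=0$, $n=1$. For the Laplacian in a ball, it corresponds to the classical interlacing of the zeros of $J_\nu$ and $J_{\nu+2}$.

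This inequality needs no maximum principle. Call $m:[0,\infty)\to[0,\infty)$ *admissible* if it is continuous, tends to $\infty$, and satisfies, for some constants $C,K$,
$$1+m(t)\le C(1+|t-\tau|)^K(1+m(\tau))\qquad(t,\tau\ge0).\tag{2}$$
Examples are $m(t)=t^{\alpha}$ for every $\alpha>0$, and $m(t)=\psi(t^2)$ for every unbounded Bernstein function $\psi$.

**Theorem 2.** *Let $m$ be admissible, and let $\lambda_{\ell,n}$ now denote the Dirichlet eigenvalues of $m(\sqrt{-\Delta})$ on an annulus or a ball.*

(a) *For all $\ell\ge0$ and $n\ge1$, $\lambda_{\ell+2,n}\le\lambda_{\ell,n+1}$.*

(b) *If $m$ is nondecreasing, then $\lambda_{\ell+1,n}<\lambda_{\ell,n+1}$ and $\lambda_{\ell+2,n}<\lambda_{\ell,n+1}$.*

(c) *Let $j\ge0$ be nonincreasing, with $\int\min(1,|z|^2)j(|z|)\,dz<\infty$ and $\int j(|z|)\,dz=\infty$. Then*
$$m(|\xi|)=\int_{\mathbb R^N}(1-\cos\xi\cdot z)\,j(|z|)\,dz$$
*is admissible, and the eigenspace of $\lambda_2$ is spanned by $x_1g(|x|),\dots,x_Ng(|x|)$ for a single profile $g$.*

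Part (c) establishes the Bañuelos–Kulczycki property on balls and annuli for all pure-jump isotropic unimodal Lévy processes with infinite Lévy measure.

The remaining results concern $(-\Delta)^s$. Let $k_*(\Omega)$ be the least $k\ge2$ such that $\lambda_k$ has a radial eigenfunction. The main theorem of [DJ] says that $k_*(A_R)>2$ for large $R$, while Theorem 1 gives $k_*(\Omega)\ge N(N+3)/2+1$ for every $\Omega$. Let $\Lambda_n(\kappa)$ be the $n$th Dirichlet eigenvalue of $(\kappa^2-d^2/dt^2)^s$ on $(0,1)$, with zero exterior condition.

**Theorem 3.** (a) *If $N\in\{2,3\}$, $s$ is close to $1$ and $a/b$ is small, then $k_*(\Omega)=N(N+3)/2+1$. In particular, $\ell+2$ cannot be replaced by $\ell+3$ in (1).*

(b) *For every $s\in(0,1)$ there is a unique $\kappa_s>0$ with $\Lambda_1(\kappa_s)=\Lambda_2(0)$. For every $N\ge2$,*
$$k_*(A_R)\sim\frac{2}{(N-1)!}\,(\kappa_sR)^{N-1}\qquad(R\to\infty).$$

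**Theorem 4.** *Let $\Omega$ be any annulus or ball, $s\in(0,1)$ and $f\in C^1(\mathbb R)$. Let $u$ be a bounded, radial, sign-changing weak solution of $(-\Delta)^su=f(u)$ in $\Omega$, with $u=0$ outside $\Omega$. Then $(-\Delta)^s-f'(u)$ has at least $N+1$ negative Dirichlet eigenvalues, counted with multiplicity.*

This extends [FFTW, Theorem 1.1] to annuli and removes its additional hypothesis in balls.

**Corollary 5.** *Let $0<\tau<1$ and $\Omega^t=B_1(0)\setminus\overline{B_\tau(te_1)}$. For $0<t<1-\tau$,*
$$\lambda_k(\Omega^t)<\lambda_k(\Omega^0)\quad\text{if }\ 2\le k\le N\ \text{ or }\ N+2\le k\le\tfrac12(N-1)(N+2).$$

The case $k=2$ is [DJ, Theorem 1.3] without its nonradiality hypothesis.

The idea behind (1) is Newton's shell theorem. If a radial function on $\Omega$ has mean zero, its second-order Riesz transforms are again supported in $\overline\Omega$. The off-diagonal ones have angular degree two and the same Rayleigh quotient as the original function.

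## 2. Preliminaries

Functions are real-valued, and the Fourier transform is unitary.

### 2.1 The quadratic form

For admissible $m$, put
$$\mathcal E(u)=\int m(|\xi|)|\hat u(\xi)|^2d\xi,\qquad \mathcal D(\Omega)=\{u\in L^2:\ u=0\text{ a.e. off }\Omega,\ \mathcal E(u)<\infty\}.$$
Dirichlet eigenvalues are the eigenvalues of this closed form. We write $\mathcal E_s$ when $m(t)=t^{2s}$. Since $m\to\infty$, the embedding $\mathcal D(\Omega)\subset L^2$ is compact.

By (2) and Young's inequality, multiplication by a $C_c^\infty$ function is bounded in the form norm. Translations and mollifications converge in that norm by dominated convergence. A partition of unity, inward translation and mollification therefore show that $C_c^\infty(\Omega)$ is dense in $\mathcal D(\Omega)$.

### 2.2 Separation of variables

Let $\mathcal H_dg$ be the radial profile of the Fourier transform of $g(|x|)$ in $\mathbb R^d$. Bochner's relation [SW, Chapter IV, §3] states that, for $P$ homogeneous and harmonic of degree $\ell$ on $\mathbb R^N$,
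$$\widehat{Pg}(\xi)=(-i)^\ell P(\xi)\,\mathcal H_{N+2\ell}g(|\xi|).\tag{3}$$
Define
$$\|g\|_d^2=\int_0^\infty g^2r^{d-1}dr=\int_0^\infty(\mathcal H_dg)^2t^{d-1}dt,\qquad E_d(g)=\int_0^\infty m(t)(\mathcal H_dg)^2t^{d-1}dt.$$
Let $X_d$ be the space of profiles vanishing off $(a,b)$ for which both quantities are finite. Let $\mu_1(d)\le\mu_2(d)\le\cdots$ be the eigenvalues of $E_d$ on $X_d$.

The decomposition into spherical harmonics preserves $\mathcal D(\Omega)$ and is orthogonal for both $L^2$ and $\mathcal E$. By (3), $Pg$ is an eigenfunction of $\mathcal E$ exactly when $g$ is an eigenfunction of $E_{N+2\ell}$. Thus, as in [DKK],
$$\lambda_{\ell,n}=\mu_n(N+2\ell).\tag{4}$$
These facts hold in every dimension $N\ge2$ with the same function $m$.

### 2.3 The extension

We use the Caffarelli–Silvestre extension [CS] in the following form. There is $c_s>0$ such that, in any dimension $p\ge1$ and for any $\kappa\ge0$,
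$$\int_{\mathbb R^p}(|\xi|^2+\kappa^2)^s|\hat\phi|^2d\xi\le c_s\int_{\mathbb R^p\times(0,\infty)}\big(|\nabla\Phi|^2+\kappa^2\Phi^2\big)y^{1-2s}dx\,dy\tag{5}$$
whenever the right side is finite and $\Phi$ has trace $\phi\in L^2$. Equality holds for the *extension* of $\phi$, defined by
$$\hat\Phi(\xi,y)=\hat\phi(\xi)\,\vartheta\big(y\sqrt{|\xi|^2+\kappa^2}\big),\qquad\vartheta(t)=\frac{2^{1-s}}{\Gamma(s)}t^sK_s(t)\in(0,1].$$
For every $\kappa$, this follows by taking the Fourier transform in $x$ and minimizing for each $\xi$. For $\kappa=0$ the extension is $\mathcal P_y*\phi$, where $\mathcal P_y$ is the probability density proportional to $y^{2s}(|x|^2+y^2)^{-(p+2s)/2}$.

Take $p=N$ and $\kappa=0$, and let $Y_\ell$ be an $L^2$-normalized spherical harmonic of degree $\ell$. The extension of $\varphi(r)Y_\ell$ has the form $F(r,y)Y_\ell$. For functions of this form, the integral on the right of (5) equals
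$$\mathcal B_\ell(F)=\int_0^\infty\!\!\int_0^\infty\Big(|\nabla F|^2+\frac{\ell(\ell+N-2)}{r^2}F^2\Big)r^{N-1}y^{1-2s}dr\,dy.\tag{6}$$

### 2.4 Odd ground states

The following is a standard Perron–Frobenius argument. Let $H=\{x_1>0\}$.

**Lemma 6.** *Let $m$ be as in Theorem 2(c), for example $m(t)=t^{2s}$. Then $m$ is admissible. Let $V$ be bounded and radial, and put $Q(u)=\mathcal E(u)-\int Vu^2$ on $\mathcal D(\Omega)$.*

(i) *The lowest eigenvalue of $Q$ is simple, with a positive radial eigenfunction.*

(ii) *The lowest eigenvalue of $Q$ among functions odd in $x_1$ is simple in that class. Its eigenfunction is $x_1g(|x|)$, with $g>0$ a.e. on $(a,b)$.*

*Proof.* The Riemann–Lebesgue lemma gives $\liminf_{t\to\infty}m(t)\ge\int_{|z|>\varepsilon}j$ for each $\varepsilon>0$, so $m\to\infty$. Also $m$ is continuous, $m(t)\le C(1+t^2)$, and $m(t)\le2m(\tau)+2m(|t-\tau|)$. This gives (2).

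By Plancherel, $\mathcal E(u)=\frac12\iint(u(x)-u(z))^2j(|x-z|)\,dx\,dz$. Let $\bar z$ be the reflection of $z$ in $\partial H$. For $u$ odd in $x_1$,
$$\mathcal E(u)=\iint_{H\times H}(u(x)-u(z))^2k(x,z)\,dx\,dz+4\int_Hu(x)^2\int_Hj(|x-\bar z|)\,dz\,dx,$$
where $k(x,z)=j(|x-z|)-j(|x-\bar z|)\ge0$. After adding a multiple of $\|u\|_2^2$, the odd part of $Q$ is therefore a Dirichlet form on $L^2(\Omega\cap H)$.

This form is irreducible. Indeed, if $Z$ is an invariant set and $0\le\eta\in C_c^\infty(\Omega\cap H)$, then $\eta1_Z$ and $\eta1_{Z^c}$ are orthogonal for the form. Hence $k=0$ a.e. on $Z\times Z^c$. Since $j(0+)=\infty$, each point of $\Omega\cap H$ has a neighbourhood $B$ with $k>0$ on $B\times B$. So $Z$ is null or conull in each such $B$, and hence in the connected set $\Omega\cap H$.

By the Perron–Frobenius theorem [ReS, §XIII.12], the lowest odd eigenvalue is simple and has an eigenfunction that is positive a.e. in $\Omega\cap H$. By simplicity, this eigenfunction has a single angular degree. It is not orthogonal to $x_1$, so that degree is one. This proves (ii). The same argument on $\Omega$, with kernel $j$, proves (i). ∎

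## 3. Interlacing

**Lemma 7.** *Let $d\ge2$, and let $g\in X_d$ satisfy $\int_0^\infty g\,r^{d-1}dr=0$. Define*
$$Sg(r)=r^{-d}\int_0^rg(\rho)\rho^{d-1}d\rho,\qquad Tg(r)=\frac{(Sg)'(r)}r=\frac{g(r)-d\,Sg(r)}{r^2}.$$
*Then $Sg\in X_{d+2}$, $Tg\in X_{d+4}$, and*
$$\mathcal H_{d+2}Sg=t^{-2}\mathcal H_dg,\qquad\mathcal H_{d+4}Tg=-t^{-2}\mathcal H_dg.\tag{7}$$
*In particular, $S$ and $T$ are injective, and*
$$\|Tg\|_{d+4}=\|g\|_d,\qquad E_{d+4}(Tg)=E_d(g).\tag{8}$$

*Proof.* The function $Sg$ vanishes for $r<a$ because $g$ does. It vanishes for $r>b$ because $g$ has mean zero. Hence $Tg$ also vanishes off $(a,b)$.

The function $G=\mathcal H_dg$ is even and entire, with $G(0)=0$. So $G(t)=O(t^2)$ near $0$. Thus $\hat h(\xi)=-|\xi|^{-2}G(|\xi|)$ defines a radial function $h\in H^2(\mathbb R^d)$ with $\Delta h=g$. The divergence theorem gives $h'(r)=r\,Sg(r)$, and so
$$\partial_kh=x_k\,Sg,\qquad\partial_i\partial_kh=\Big(x_ix_k-\frac{\delta_{ik}}d|x|^2\Big)Tg+\frac{\delta_{ik}}d\,g.\tag{9}$$
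Consequently $x_1Sg$ has Fourier transform $-i\xi_1|\xi|^{-2}G$, and $x_1x_2Tg$ has Fourier transform $\xi_1\xi_2|\xi|^{-2}G$. Comparing with (3) in dimension $d$ gives (7). The other assertions follow from (7) and $G(t)=O(t^2)$. ∎

### Proof of Theorem 2

Put $d=N+2\ell$ and $\lambda=\mu_{n+1}(d)$. Let $\mathcal V\subset X_d$ be the span of the first $n+1$ eigenfunctions. Choose an $n$-dimensional subspace $\mathcal V_0\subset\mathcal V$ on which $\int g\,r^{d-1}dr=0$.

**(a)** By (8), the Rayleigh quotient of $E_{d+4}$ is at most $\lambda$ on the $n$-dimensional space $T\mathcal V_0$. The min–max principle gives $\mu_n(d+4)\le\lambda$. By (4), this is the claim.

**(b)** Let $m$ be nondecreasing. The Fourier transform of a nonzero compactly supported function cannot vanish for all large $|\xi|$. Hence $\lambda>m(0)$, and we can choose $t_0>0$ with $m(t_0)=\lambda$. Then
$$(m(t)-\lambda)\,t^{-2}\le(m(t)-\lambda)\,t_0^{-2}\qquad(t>0),$$
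with strict inequality for large $t$. For $0\ne g\in\mathcal V_0$ and $G=\mathcal H_dg$, formula (7) gives
$$\begin{aligned}E_{d+2}(Sg)-\lambda\|Sg\|_{d+2}^2&=\int_0^\infty(m(t)-\lambda)\,t^{-2}G^2t^{d-1}dt\\&<t_0^{-2}\big(E_d(g)-\lambda\|g\|_d^2\big)\le0.\end{aligned}\tag{10}$$
Thus $\mu_n(d+2)<\lambda$, which is the first inequality.

For the second, suppose that $\mu_n(d+4)=\lambda$. Choose $0\neq g\in\mathcal V_0$ such that $Tg$ is orthogonal to the first $n-1$ eigenfunctions of $E_{d+4}$. The Rayleigh quotient of $Tg$ is at least $\lambda$, and that of $g$ is at most $\lambda$. By (8) both equal $\lambda$. Expanding in eigenfunctions shows that $Tg$ and $g$ are eigenfunctions, of $E_{d+4}$ and $E_d$ respectively, with eigenvalue $\lambda$.

Let $\Omega_d\subset\mathbb R^d$ be the annulus or ball with the same radii as $\Omega$, and let $L=m(\sqrt{-\Delta})$ on $\mathbb R^d$. Put $v=x_1Sg\in\mathcal D(\Omega_d)$. The quadratic polynomials in (9) are harmonic. By (9) and §2.2, each $\partial_iv$ therefore belongs to the $\lambda$-eigenspace of $\Omega_d$. Since $L$ commutes with derivatives,
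$$\nabla(L-\lambda)v=0\quad\text{in }\Omega_d$$
in the sense of distributions.

The set $\Omega_d$ is connected, so $(L-\lambda)v$ is constant there. It is odd in $x_1$, so the constant is zero. By density of $C_c^\infty(\Omega_d)$ we may test with $v$, and we obtain $\mathcal E(v)=\lambda\|v\|_2^2$. By (3), this contradicts (10). Hence $\mu_n(d+4)<\lambda$.

**(c)** For each $\ell\ge1$, the harmonic polynomial $\operatorname{Im}(x_2+ix_1)^\ell$ is odd in $x_1$. Lemma 6(ii) with $V=0$ therefore gives $\lambda_{1,1}<\lambda_{\ell,n}$ whenever $\ell\ge1$ and $(\ell,n)\ne(1,1)$. Together with Lemma 6(i) and part (a), this yields
$$\lambda_{0,1}<\lambda_{1,1}<\lambda_{2,1}\le\lambda_{0,2}.$$
So $\lambda_2=\lambda_{1,1}$, and no other pair $(\ell,n)$ gives this value. ∎

### Proof of Theorem 1

The last inequality in (1) is Theorem 2(b). For monotonicity in $\ell$, let $\varphi(r)Y_{\ell+1}\ne0$ lie in the span of the first $n$ eigenfunctions with angular factor $Y_{\ell+1}$. Let $FY_{\ell+1}$ be its extension. By (5) and (6),
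$$\mathcal E_s(\varphi Y_\ell)\le c_s\mathcal B_\ell(F)<c_s\mathcal B_{\ell+1}(F)=\mathcal E_s(\varphi Y_{\ell+1})\le\lambda_{\ell+1,n}\|\varphi Y_\ell\|_2^2.$$
Min–max gives $\lambda_{\ell,n}<\lambda_{\ell+1,n}$, which completes the proof of (1).

Now $\lambda_{\ell,n}\ge\lambda_{0,2}>\lambda_{2,1}$ for $n\ge2$, and $\lambda_{\ell,1}>\lambda_{2,1}$ for $\ell\ge3$. So the three lowest distinct eigenvalues are $\lambda_{0,1}<\lambda_{1,1}<\lambda_{2,1}$, with multiplicities exactly $M_0,M_1,M_2$. These add up to $N(N+3)/2$. ∎

### Proof of Corollary 5

Let $\nu_p(t)$ be the first eigenvalue of $(-\Delta)^s$ on $B_1(0)\setminus\overline{B_\tau(te_1)}$ in $\mathbb R^{N+2p}$. Djitte, Fall and Weth [DFW] proved that this eigenvalue is strictly decreasing in $t\in[0,1-\tau)$. By (4),
$$\nu_p(t)<\nu_p(0)=\lambda_{p,1}(\Omega^0)\qquad(t>0).$$
By simplicity, the corresponding eigenfunction has the form $w_p(x_1,|z|)$ with $z\in\mathbb R^{N-1+2p}$.

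Let $P\neq0$ be a homogeneous harmonic polynomial of degree $p$ in $x'\in\mathbb R^{N-1}$. Apply (3) in the variable $x'$; it remains valid in dimension one, with $p\in\{0,1\}$. It shows that $P(x')w_p(x_1,|x'|)$ lies in $\mathcal D(\Omega^t)$ and has Rayleigh quotient $\nu_p(t)$. Functions with different $p$ are orthogonal for both $L^2$ and $\mathcal E_s$.

For $p=0,1,2$, these spaces have dimensions $1$, $N-1$ and $\frac12(N-2)(N+1)$. Min–max gives
$$\lambda_N(\Omega^t)<\lambda_{1,1}(\Omega^0),\qquad\lambda_{(N-1)(N+2)/2}(\Omega^t)<\lambda_{2,1}(\Omega^0).$$
By Theorem 1, the right sides equal $\lambda_k(\Omega^0)$ in the two stated ranges of $k$. ∎

## 4. Proof of Theorem 3

By (1), the eigenvalues below $\lambda_{0,2}$ are exactly the $\lambda_{\ell,1}$ with $\ell\le\ell_*$, where
$$\ell_*=\max\{\ell:\lambda_{\ell,1}<\lambda_{0,2}\}\ge2.$$
Hence
$$k_*=1+\sum_{\ell\le\ell_*}M_\ell.\tag{11}$$

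**(a)** Scale so that $b=1$. We must show that $\lambda_{0,2}<\lambda_{3,1}$. For the Laplacian on the unit ball $B$, these eigenvalues are the squared Bessel zeros $j_{N/2-1,2}^2$ and $j_{N/2+2,1}^2$. We have
$$j_{0,2}=5.52\ldots<j_{3,1}=6.38\ldots,\qquad j_{1/2,2}=2\pi<j_{7/2,1}=6.98\ldots$$
Fix $\Lambda$ strictly between $j_{N/2-1,2}^2$ and $j_{N/2+2,1}^2$.

A point has zero $H^1$-capacity. So there is a two-dimensional space of radial functions in $C_c^\infty(B\setminus\{0\})$ on which $\|\nabla u\|_2^2\le\Lambda\|u\|_2^2$. By Jensen's inequality, there is $a_0>0$ such that $\lambda_{0,2}(\Omega)\le\Lambda^s\le\Lambda$ for all $a\le a_0$ and all $s$.

On the other hand, $\lambda_{3,1}(\Omega)\ge\lambda_{3,1}(B)$, and
$$\liminf_{s\to1}\lambda_{3,1}(B)\ge j_{N/2+2,1}^2>\Lambda.$$
To see this, take normalized minimizers along a sequence $s\to1$ realizing the lower limit. They are bounded in $H^{1/2}$, so a subsequence converges in $L^2$ to a normalized function $u$ of angular degree three, vanishing outside $B$. Fatou's lemma on the Fourier side gives $u\in H^1_0(B)$ and $\|\nabla u\|_2^2\le\liminf\lambda_{3,1}(B)$. This proves (a).

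**(b)** We first show that
$$R\to\infty,\quad\ell/R\to\kappa\in[0,\infty)\quad\Longrightarrow\quad\lambda_{\ell,n}(A_R)\to\Lambda_n(\kappa).\tag{12}$$
Put $r=R+t$ and divide by $R^{N-1}$. The energy (6) becomes
$$\mathfrak b_R(F)=\int_0^\infty\!\!\int_{-R}^\infty\Big(|\nabla F|^2+\frac{\ell(\ell+N-2)}{(R+t)^2}F^2\Big)\Big(1+\frac tR\Big)^{N-1}y^{1-2s}dt\,dy.$$
The squared norm of the trace becomes $\int_0^1F(t,0)^2(1+t/R)^{N-1}dt$. The coefficients of $\mathfrak b_R$ converge, locally uniformly in $t$, to those of
$$\mathfrak b(F)=\int_0^\infty\!\!\int_{\mathbb R}\big(|\nabla F|^2+\kappa^2F^2\big)y^{1-2s}dt\,dy.$$

*Upper bound.* Let $\phi$ range over the span of the first $n$ eigenfunctions of the limit problem. Let $F$ be its extension from (5), with $p=1$. Take $\chi\in C_c^\infty(\mathbb R^2;[0,1])$ equal to $1$ near $0$, and put $\chi_\rho=\chi(\cdot/\rho)$. Since $\|F(\cdot,y)\|_2\le\|\phi\|_2$,
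$$\iint|\nabla\chi_\rho|^2F^2y^{1-2s}\le C\rho^{-2s}\|\phi\|_2^2.$$
For large $\rho$ the function $\chi_\rho F$ has trace $\phi$. Use these functions in (5) and min–max, and let first $R\to\infty$ and then $\rho\to\infty$. This gives $\limsup\lambda_{\ell,n}(A_R)\le\Lambda_n(\kappa)$.

*Lower bound.* Pass to a sequence realizing $\liminf\lambda_{\ell,n}(A_R)$. Take the extension profiles of the first $n$ eigenfunctions, with traces orthonormal for the rescaled norm. By the upper bound, their energies are bounded. So they are bounded in $H^1(y^{1-2s})$ on bounded rectangles.

Along a subsequence they converge weakly on every such rectangle. By compactness of the trace map, their traces converge in $L^2$ to orthonormal functions supported in $[0,1]$. By lower semicontinuity, each linear combination $F$ of the limits satisfies
$$c_s\mathfrak b(F)\le\big(\liminf\lambda_{\ell,n}(A_R)\big)\|F(\cdot,0)\|_2^2.$$
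Now (5) and min–max give $\Lambda_n(\kappa)\le\liminf\lambda_{\ell,n}(A_R)$. This proves (12).

The function $\Lambda_1$ is strictly increasing. It is continuous, since $|\Lambda_1(\kappa)-\Lambda_1(\kappa')|\le|\kappa^2-\kappa'^2|^s$. Moreover $\Lambda_1(\kappa)\ge\kappa^{2s}$ and $\Lambda_1(0)<\Lambda_2(0)$. Hence $\kappa_s$ exists and is unique.

By (12), $\lambda_{0,2}(A_R)\to\Lambda_1(\kappa_s)$ and $\lambda_{\lfloor\kappa R\rfloor,1}(A_R)\to\Lambda_1(\kappa)$ for each $\kappa$. Monotonicity in $\ell$ gives $\ell_*/R\to\kappa_s$. Finally, $\sum_{\ell\le L}M_\ell\sim2L^{N-1}/(N-1)!$, so (11) gives the result. ∎

## 5. Proof of Theorem 4

As in [AP] and [FFTW], we build test functions from $\partial_1u$. The difficulty is that $u'$ may tend to $+\infty$ on one boundary sphere and to $-\infty$ on the other. We overcome it by using the planar topology of the extension, a device also used for oscillation estimates in [FL, FLS].

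Put $V=f'(u)$ and $Q(\phi)=\mathcal E_s(\phi)-\int V\phi^2$. Replacing $u$ by $-u$ and $f(t)$ by $-f(-t)$ leaves $Q$ unchanged.

### Step 1. Boundary behaviour

Let $\delta$ be a smooth positive radial function in $\Omega$ that equals the distance to $\partial\Omega$ near $\partial\Omega$. We use three known facts about bounded solutions of $(-\Delta)^sv=h$.

* **(R1)** [RS, Proposition 1.1] If $v$ is the weak solution in $\Omega$ with zero exterior data and $h$ is bounded, then $v\in C^s(\mathbb R^N)$.
* **(R2)** [RS, Corollary 2.4, after mollification] If the equation holds in $B_2$, $\gamma>0$ and $\gamma,\gamma+2s\notin\mathbb N$, then
$$\|v\|_{C^{\gamma+2s}(B_{1/2})}\le C\big(\|(1+|x|)^{-N-2s}v\|_{L^1}+\|v\|_{C^\gamma(B_2)}+\|h\|_{C^\gamma(B_2)}\big).$$
* **(R3)** [AR, Theorem 1.4] Let $v$ solve the equation in $\Omega$ and vanish outside. Suppose $h$ is $C^\gamma$ up to the boundary near $x_0\in\partial\Omega$, where $\gamma>0$ and $\gamma,\gamma+s,\gamma+2s\notin\mathbb N$. Then $v/\delta^s$ is $C^{\gamma+s}$ up to the boundary near $x_0$.

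**Lemma 8.** *We have $u\in C^1(\Omega)$ and $|u'|\le C\delta^{s-1}$. At each boundary sphere, $u'$ tends to $+\infty$, $-\infty$ or $0$.*

*Proof.* By (R1) and (R3), $q=u/\delta^s$ is Hölder continuous on $\overline\Omega$. Composition with $f$ preserves $C^\gamma$ for $\gamma<1$, so finitely many applications of (R2) give $u\in C^1(\Omega)$.

Fix $x_0\in\partial\Omega$ with inner unit normal $\mathbf n$, and put $u_\rho(x)=\rho^{-s}u(x_0+\rho x)$. These functions have bounded $C^s$ seminorms and satisfy $|u_\rho(x)|\le C|x|^s$. As $\rho\to0$ they converge locally uniformly to $q(x_0)(x\cdot\mathbf n)_+^s$. For small $\rho$,
$$(-\Delta)^su_\rho=\rho^sf(\rho^su_\rho)\quad\text{in }B_{1/2}(\mathbf n).$$
Iterating (R2) bounds them uniformly in $C^{1,\alpha}$ near the point $\mathbf n$, for some $\alpha>0$. Hence
$$\rho^{1-s}\partial_{\mathbf n}u(x_0+\rho\mathbf n)\to s\,q(x_0),$$
a limit also found in [FJ]. This gives the bound on $u'$. It also gives the last assertion when $q(x_0)\ne0$.

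Suppose instead that $q$ vanishes on the boundary sphere through $x_0$. If $q\in C^\gamma$ near this sphere, with $0<\gamma<1$, then $u=\delta^sq\in C^\gamma$ there. This follows from $|q|\le C\delta^\gamma$ and the elementary inequality
$$\big((t+\tau)^s-t^s\big)t^\gamma\le\tau^\gamma\qquad(0\le t\le t+\tau\le1).$$
So $f(u)\in C^\gamma$, and (R3) gives $q\in C^{\gamma'}$ near the sphere for every $\gamma'<\gamma+s$. After finitely many steps, $q$ is $C^1$ up to the sphere. Then $|q|\le C\delta$, and so $|u'|\le C\delta^s\to0$. ∎

### Step 2. The differentiated extension

By Lemma 8, $u\in W^{1,1}(\mathbb R^N)$. Let $U=\mathcal P_y*u$ and
$$W=\partial_1U=\mathcal P_y*\partial_1u=w(r,y)\,\frac{x_1}r,\qquad w=\partial_rU.$$
Let $\Pi=[0,\infty)^2$. Put $\Sigma=\{(a,0),(b,0)\}$ for an annulus and $\Sigma=\{(b,0)\}$ for a ball. The function $w(r,y)=W(re_1,y)$ is continuous on $\Pi\setminus\Sigma$. It equals $u'$ on $\{y=0\}$, vanishes on $\{r=0\}$, and tends to $0$ at infinity.

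At each point of $\Sigma$,
$$\limsup w\le0\quad\text{or}\quad\liminf w\ge0.\tag{13}$$
Indeed, suppose $u'$ tends to $-\infty$ or $0$ at a boundary radius $c$. Then $(\partial_1u)^+$ is integrable and tends to $0$ at $ce_1$. Hence $w(r,y)\le(\mathcal P_y*(\partial_1u)^+)(re_1)\to0$ as $(r,y)\to(c,0)$. The other case is symmetric.

Let $O=(\mathbb R^N\times(0,\infty))\cup(\Omega\times\{0\})$. Then $W$ has finite weighted energy on compact subsets of $O$, and
$$c_s\int\nabla W\cdot\nabla\Phi\;y^{1-2s}dx\,dy=\int_\Omega V\,\partial_1u\;\Phi(x,0)\,dx\tag{14}$$
for each $\Phi$ of finite energy with compact support in $O$.

To see this, let $W_h$ be the difference quotient of $U$ in $x_1$. For small $h$ it satisfies (14), with $V\partial_1u$ replaced by the difference quotient of $f(u)$. These two quotients converge locally uniformly, in $O$ and in $\Omega$ respectively. Testing with $\eta^2W_h$, for a cutoff $\eta$, bounds the local energy of $W_h$ uniformly. We then let $h\to0$.

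### Step 3. A component that avoids $\Sigma$

Let $r_0\in(a,b)$ satisfy $u'(r_0)\ne0$, and let $\sigma$ be the sign of $u'(r_0)$. For $0<\varepsilon<|u'(r_0)|$, let $D_\varepsilon(r_0)$ be the component of $\{\sigma w>\varepsilon\}\subset\Pi\setminus\Sigma$ that contains $(r_0,0)$.

**Claim.** *There are $r_0$ and a sequence $\varepsilon\downarrow0$ along which $\overline{D_\varepsilon(r_0)}\cap\Sigma=\emptyset$.*

Since $u$ changes sign and $u(b)=0$, the derivative $u'$ takes both signs. Suppose first that some sign $\sigma$ satisfies $\limsup\sigma w\le0$ at every point of $\Sigma$. Then any $r_0$ with $\sigma u'(r_0)>0$ works. By (13), this covers the ball.

Otherwise $\Omega$ is an annulus. By (13), after replacing $u$ by $-u$ if necessary,
$$\liminf_{(r,y)\to(a,0)}w\ge0,\qquad\limsup_{(r,y)\to(b,0)}w\le0.$$
The function $u$ is negative somewhere and vanishes at $a$ and $b$. So there are $a<r_1<r_2<b$ with $u'(r_1)<0<u'(r_2)$.

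Given a small $\varepsilon$, choose disjoint, relatively open half-discs $C_a,C_b\subset\Pi$ centred at $(a,0)$ and $(b,0)$, with $w>-\varepsilon$ on $C_a\setminus\Sigma$ and $w<\varepsilon$ on $C_b\setminus\Sigma$. The relatively open sets
$$C_a\cup D_\varepsilon(r_2)\qquad\text{and}\qquad D_\varepsilon(r_1)\cup C_b$$
are then disjoint.

If both were connected, $\Pi$ would contain disjoint paths joining $(a,0)$ to $(r_2,0)$ and $(r_1,0)$ to $(b,0)$. Since $a<r_1<r_2<b$, the Jordan curve theorem excludes this. Hence one of $D_\varepsilon(r_1)$, $D_\varepsilon(r_2)$ misses both half-discs. The same index occurs along a sequence $\varepsilon\downarrow0$, which proves the claim.

### Step 4. The test functions

Take $r_0$ and $\varepsilon$ from the claim. Changing the sign of $u$ if necessary, assume $u'(r_0)>0$. Put $D=D_\varepsilon(r_0)$ and
$$F_\varepsilon=(w-\varepsilon)1_D.$$
The set $\overline D$ is compact, and $w\ge\varepsilon$ on it. So it avoids $\{r=0\}$ and meets $\{y=0\}$ only inside $(a,b)$. Also $w=\varepsilon$ on the relative boundary of $D$ in $\Pi$. Thus $F_\varepsilon$ is continuous, $\nabla F_\varepsilon=1_D\nabla w$ a.e., and $\Phi=F_\varepsilon x_1/r$ is allowed in (14).

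Let $\phi_\varepsilon$ be the trace of $\Phi$. By (5) it belongs to $\mathcal D(\Omega)$, and it is odd in $x_1$. Put $\omega=\int_{S^{N-1}}x_1^2$, and let $\mathcal B_1(\cdot,\cdot)$ be the bilinear form of (6). Since $\nabla w\cdot\nabla F_\varepsilon=|\nabla F_\varepsilon|^2$ and $wF_\varepsilon\ge F_\varepsilon^2$, (5) and (14) give
$$\begin{aligned}\mathcal E_s(\phi_\varepsilon)&\le c_s\omega\,\mathcal B_1(F_\varepsilon)\le c_s\omega\,\mathcal B_1(w,F_\varepsilon)=\omega\int_a^bVu'F_\varepsilon(r,0)\,r^{N-1}dr\\&=\int_\Omega V\phi_\varepsilon^2\,dx+\varepsilon\omega\int_a^bVF_\varepsilon(r,0)\,r^{N-1}dr.\end{aligned}$$
Because $0\le F_\varepsilon(\cdot,0)\le|u'|\in L^1(a,b)$, we conclude that
$$Q(\phi_\varepsilon)\le C\varepsilon,\tag{15}$$
with $C$ independent of $\varepsilon$.

The norms $\|\phi_\varepsilon\|_2$ are positive and increase as $\varepsilon$ decreases. All the $\phi_\varepsilon$ vanish on the nonempty open set $Z=\{x\in\Omega:u'(|x|)<0\}$.

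Let $\alpha_1<\alpha_2$ be the two lowest eigenvalues of $Q$ on functions odd in $x_1$. Let $\zeta=x_1g(|x|)$ be the normalized eigenfunction for $\alpha_1$ from Lemma 6. Since $\zeta\ne0$ a.e. in $\Omega$, we have $\theta:=\int_{\Omega\setminus Z}\zeta^2<1$. By Cauchy–Schwarz, $\langle\phi_\varepsilon,\zeta\rangle^2\le\theta\|\phi_\varepsilon\|_2^2$. Therefore
$$Q(\phi_\varepsilon)\ge\big(\theta\alpha_1+(1-\theta)\alpha_2\big)\|\phi_\varepsilon\|_2^2.$$
Letting $\varepsilon\to0$ and using (15), we get $\theta\alpha_1+(1-\theta)\alpha_2\le0$. Hence $\alpha_1<0$.

By rotation invariance, $x_1g,\dots,x_Ng$ are $N$ independent eigenfunctions of $Q$ with the negative eigenvalue $\alpha_1$. The radial ground state from Lemma 6(i) gives one more negative eigenvalue. ∎
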